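\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\congest}{$\mathsf{CONGEST}$}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\avg}{\mathop{\mathrm{avg}}\nolimits}
\newcommand{\Forest}{\mathsf{Forest}}
\newcommand{\Plan}{\mathsf{Plan}}
\newcommand{\Signal}{\mathsf{Signal}}
\newcommand{\Decide}{\mathsf{Decide}}
\newcommand{\code}{\mathrm{code}}

\title{Broadcast against Adversarial Edges\\ in Time Linear in the Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study broadcast in the \congest\ model when an all-powerful adversary controls a fixed, unknown set of $t$ edges of a $(2t+1)$ edge-connected network. For $n$-node graphs of diameter $D$, Hitron and Parter [DISC'21] gave deterministic algorithms with $\widetilde{O}(D^2)$ rounds for $t=1$ and $(tD\log n)^{O(t)}$ rounds in general. We remove the exponential dependence on $t$ and make the dependence on $D$ linear:
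\begin{itemize}
\item For $t=1$, a bit can be broadcast in $O(D)$ rounds, which is optimal.
\item For every $t$, broadcast takes $D\cdot\poly(t,\log n)$ rounds, against a lower bound of $\Omega(tD)$.
\end{itemize}
Both algorithms are deterministic, work at the optimal connectivity $2t+1$, and need no knowledge of the topology or of $D$. The main new tools are a covering family of polynomial size whose subgraphs may have huge diameter, and a way to flood such subgraphs quickly through shortcuts that cannot be trusted.
\end{abstract}

\section{Introduction}

Delivering a message over a network in which some links lie is one of the oldest problems of distributed computing \cite{PSL80,Dolev82}. Its feasibility is well understood: $t$ adversarial edges can be tolerated exactly when the edge connectivity is at least $2t+1$ \cite{Dolev82,Pelc92}. Much less is known about the time it takes with short messages. The known bounds for general graphs grow like $D^{\Theta(t)}$, which raises the following question.

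\begin{question}\label{q}
Can broadcast against $t$ adversarial edges be solved in a number of rounds that is polynomial in $t$ and linear in the diameter?
\end{question}

We use the model and the task of Hitron and Parter \cite{HP21}.

\begin{quote}
\textbf{The adversarial \congest\ model.} The nodes of an $n$-node graph $G=(V,E)$ start together and send $O(\log n)$ bits over each edge in each synchronous round. Local computation is free. A node knows its own identifier, those of its edges, the number $t\ge1$, and a polynomial bound on $n$. An adversary with full information and unbounded power chooses all messages on a fixed set $F$ of at most $t$ edges. The nodes do not know $F$.

\textbf{The broadcast task.} The graph is $(2t+1)$ edge-connected. A source $s$ holds a message $m_0$ of $O(\log n)$ bits. Every node must output $m_0$ and terminate.
\end{quote}

Hitron and Parter solved this task in $\widetilde O(D^2)$ rounds for $t=1$ and in $(tD\log n)^{O(t)}$ rounds in general. As far as we know, these remain the best published bounds. Their algorithms flood every member of a \emph{covering family}, a collection of subgraphs in which every small edge set is avoided by a subgraph with short paths. Such families need size exponential in $t$ \cite{KP21}. Routing along disjoint paths meets the same obstacle, since these paths may need length $(D/t)^{\Omega(t)}$ \cite{HP21b}. The compilers of \cite{HP21b} and of Fischer and Parter \cite{FP23} accordingly have overhead $D^{\Theta(t)}$ on general graphs. Faster algorithms are known for expanders of large degree \cite{HP21,FP23} and for graphs that come with a low-diameter tree packing \cite{FP23}.

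\paragraph{Our approach in a nutshell.}
We drop the requirement that the subgraphs of the family have short paths. A signal is flooded quickly through the whole graph. Its flooding forest is then rerouted, in $O(\log n)$ steps, onto the current subgraph and onto edges of low \emph{load}. Every edge outside the subgraph that remains in the forest is charged. Labels keep the forest acyclic, so a forged signal always has an adversarial edge at a root. That edge is charged whenever the subgraph avoids $F$, and so $F$ soon runs out of credit. Meanwhile only $\poly(t,\log n)$ reliable edges ever run out.

Two more ingredients are needed at connectivity exactly $2t+1$. First, the two endpoints of an adversarial edge can be told different things, so the edge might enter twice as many subgraphs as a reliable one. We therefore build the family from a fixed sample and from small, explicitly described tree packings, and let different descriptions choose their trees independently. Second, the few exhausted edges split the graph into few classes. We communicate between the classes by a load-balancing process.

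Several ideas come from earlier work. Acceptance phases, covering families and diameter doubling appear in \cite{HP21}. Steering trees by edge loads is the idea of greedy tree packing \cite{PST95,Thorup07}, and retiring suspicious edges resembles dispute control \cite{BH06}. We also use edge sampling \cite{Karger99}, superimposed codes \cite{KS64}, and local balancing in the style of Awerbuch and Leighton \cite{AL93}.

\subsection*{Our Results}

For one adversarial edge we obtain the optimal bound.

\begin{theorem}[A single adversarial edge]\label{thm:one}
In every $3$ edge-connected graph of diameter $D$, a bit can be broadcast deterministically against one adversarial edge in $O(D)$ rounds. A message of $O(\log n)$ bits therefore takes $O(D\log n)$ rounds.
\end{theorem}

\paragraph{Multiple adversarial edges.} Our main result answers Question~\ref{q}.

\begin{theorem}[$t$ adversarial edges]\label{thm:main}
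In every $(2t+1)$ edge-connected graph of diameter $D$, broadcast against $t$ adversarial edges can be solved deterministically in $D\cdot(t\log n)^{O(1)}$ rounds. The exponent is an absolute constant.
\end{theorem}

In both theorems the nodes do not know $D$, and they end with a common estimate of it within a factor $O(t)$. For polylogarithmic $t$, the bound is $\widetilde O(D)$.

The natural target is $\Theta(tD)$ rounds, since $\Omega(tD)$ rounds are necessary (Observation~\ref{obs:lb}). For $t\ge2$ we reach it only up to a factor $\poly(t,\log n)$, and the exact complexity remains open. Our exponent is large and has not been optimized. The algorithm also uses a table, depending only on $t$ and the bound on $n$, which each node finds by exhaustive search.

\paragraph{Road Map.}
Section~\ref{sec:one} proves Theorem~\ref{thm:one} and shows, for every $t$, how to do without knowledge of $D$. Section~\ref{sec:t} proves Theorem~\ref{thm:main}, and Section~\ref{sec:lb} gives the lower bound. One probabilistic lemma is proved in Appendix~\ref{app}.

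\paragraph{Preliminaries.}
All identifiers lie in $\{0,\dots,N-1\}$ for a known $N=n^{O(1)}$. Let $H=G\setminus F$, and call its edges \emph{reliable}. An \emph{end} is a pair $(v,e)$ with $v\in e$, so there are at most $2t$ adversarial ends. We identify spanning subgraphs with their edge sets. Throughout, $d\ge1$ is a common integer called the \emph{scale}, and
\[w=2d+1,\qquad p=2t+1 .\]

\begin{definition}
For a node set $W$, a \emph{$(W,p')$-forest} of a graph is a spanning forest whose trees have diameter at most $2d$, and in which at most $p'$ trees miss $W$.
\end{definition}

\begin{observation}\label{obs:forest}
Suppose that a graph has a $(W,p')$-forest.
(a) After $y$ edges are deleted, it has a $(W,p'+y)$-forest.
(b) A node connected to $W$ is at distance less than $(p'+1)w$ from $W$, and a component that misses $W$ has diameter less than $p'w$.
\end{observation}
\begin{proof}
Deleting an edge creates at most one more tree that misses $W$. On a shortest path, the nodes at positions $0,w,2w,\dots$ lie in distinct trees, and the tree of a node at distance at least $w$ from $W$ misses $W$.
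\end{proof}

Both algorithms are built around the following task.

\begin{definition}[The OR task at scale $d$]
Each node knows whether it belongs to a set $U$, and $H$ is promised to have a $(U,p)$-forest. All nodes must output $1$ if $U\neq\emptyset$, and $0$ otherwise.
\end{definition}

\section{Broadcast against an Adversarial Edge}\label{sec:one}

\subsection{The OR Task at a Known Scale}

\begin{lemma}\label{lem:or1}
For $t=1$, the OR task can be solved in $O(d)$ rounds.
\end{lemma}

Let $\ell=4w$. The algorithm has three phases.

\paragraph{Phase 1: Flooding.}
The nodes of $U$ flood a token for $\ell$ rounds, and every node forwards it once. A node $v\notin U$ that first receives it in round $r(v)$ picks an edge that delivered it as its \emph{parent edge}. For $v\in U$ let $r(v)=0$.

Each reached node then builds a list $P(v)$ with $r(v)$ entries. The first $r(v)-1$ entries are copied from its parent, with missing entries replaced by dummies. The last entry is its parent edge. This takes $2\ell$ rounds, with $v$ sending its $i$th entry in round $r(v)+i$. Finally, each reached node sends its whole list, which may be empty, to its neighbors.

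\paragraph{Phase 2: Clearing.}
A node \emph{clears} an entry $e$ of its list if, over an edge other than $e$, it has received either a list without $e$ or a message $clear(e)$. There are three iterations, each consisting of an upward and a downward sweep of $2\ell$ rounds. If $v$ has cleared its $i$th entry $e$, it sends $clear(e)$ to all neighbors in round $\ell-r(v)+i$ of the upward sweep and in round $r(v)+i$ of the downward sweep.

\paragraph{Phase 3: Acceptance.}
For $\ell$ rounds, the nodes of $U$ flood $accept$. A reached node ignores this message if it arrives over an uncleared entry of its list. Otherwise it accepts and forwards the message. The nodes of $U$ and the nodes that accept output $1$, and all others output $0$.

\paragraph{Correctness.}
The next two claims prove Lemma~\ref{lem:or1}.

\begin{claim}
If $U=\emptyset$, then no node accepts.
\end{claim}
\begin{proof}
Along a reliable parent edge, $r$ drops by one and the list is copied faithfully. Following parent edges from a reached node therefore leads to the adversarial edge $f$, so $f$ is on every list. The first node to clear $f$ would have heard from a reliable neighbor that has no $f$ on its list or has already cleared it. So nobody clears $f$. The first node to accept must do so over $f$, which is impossible.
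\end{proof}

\begin{claim}
If $U\neq\emptyset$, then all nodes output $1$.
\end{claim}
\begin{proof}
By Observation~\ref{obs:forest}, every node is within distance $\ell$ of $U$ in $H$, so all nodes are reached. It suffices to show that each reliable edge $e$ is cleared wherever it is listed.

Consider the forest of reliable parent edges other than $e$. In each of its trees, either no list contains $e$, or all lists contain it at the same position as the root's list. The second case requires a root whose parent edge is $e$ or adversarial, so it occurs in at most three trees. Call such a tree \emph{unfinished} until all its nodes have sent $clear(e)$ in a downward sweep.

The graph $H\setminus\{e\}$ is connected, and the trees rooted in $U$ are never unfinished. So if there are unfinished trees when an iteration begins, one of them is joined by a reliable edge other than $e$ to a tree that is not unfinished. The endpoint of that edge has cleared $e$. The upward sweep carries this to the root, and the downward sweep finishes the tree. Hence three iterations suffice.
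\end{proof}

\subsection{Broadcast without Knowing the Diameter}

The following reduction holds for every $t$. Together with Lemma~\ref{lem:or1}, it proves Theorem~\ref{thm:one}.

\begin{lemma}\label{lem:red}
Suppose that the OR task at each scale $d\le 2n$ can be solved in a known number of rounds, at most $\alpha d$. Then $b$ bits can be broadcast in $O(\alpha btD)$ rounds, and the nodes learn $D$ up to a factor $O(t)$.
\end{lemma}
\begin{proof}
For $d=1,2,4,\dots$, the source floods a token for $d$ rounds, and $U$ is the set of nodes that do not receive it. The reliable first-arrival edges form a forest of depth at most $d$. Its roots are $s$, the nodes of $U$, and at most $2t$ nodes that were first reached over $F$. The promise therefore holds, whatever $d$ is, and all nodes learn whether $U=\emptyset$. If $U\ne\emptyset$, they move to the next scale.

Once $U=\emptyset$, the graph $H$ has an $(\emptyset,p)$-forest, so the promise holds for every input set. Each bit of $m_0$ is now sent by solving the OR task with the input set $\{s\}$ or $\emptyset$.

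Apply Observation~\ref{obs:forest} to a BFS tree of $G$. It shows that $H$ has diameter less than $(t+1)(2D+1)$, so the final scale is $O(tD)$. The same observation gives $D<pw$ at the final scale.
\end{proof}

\section{Broadcast against $t$ Adversarial Edges}\label{sec:t}

In this section, $\poly$ stands for $(t\log n)^{O(1)}$. By Lemma~\ref{lem:red}, Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:or}
For every $t$, the OR task at scale $d\le2n$ can be solved in $d\cdot\poly$ rounds.
\end{theorem}

We freely use messages of $\poly$ bits, which costs a factor $\poly$ in the number of rounds. Every procedure runs for a fixed number of rounds. With a large absolute constant $C_0$, set
\begin{gather*}
h=2\lceil\log_2N\rceil+2,\qquad q=(C_0th)^{-8},\qquad q_0=\frac{q}{2(3t+1)^2},\\
\tau_1=\Big\lceil\frac{2t(h+1)}{q_0}\Big\rceil,\qquad \tau_0=8(h+1)\tau_1,\qquad
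\eta=\frac1{8\tau_1},\qquad \delta=\frac1{4\tau_0},\qquad k=\frac8\delta,\qquad \sigma=\frac{8k}\delta .
\end{gather*}
Since $1/\delta=O(t^3h^2/q)$, we can choose $C_0$ so that
\begin{equation}\label{eq:q}
18t\,q^{3/2}\le\delta/4 .
\end{equation}
Finally, let $L=2\kappa w$. The integer $\kappa=\poly$ is fixed in Section~\ref{sec:decide} and satisfies $\kappa\ge\max\{8\tau_0,2p\}$. No other parameter depends on it.

\subsection{Rerouting a Flood onto Light Edges}

In this subsection the algorithm runs on a node set $V'\subseteq V$. We write $H'=H[V']$ and fix a set $W\subseteq V'$. For $B\subseteq H'$, let $c(B)$ be the number of components of $(V',B)$ that miss $W$.

Every end keeps a \emph{load}, and its \emph{level} is $\min\{h,\lfloor\text{load}\rfloor\}$. A \emph{pattern} tells every end whether its edge is \emph{free}, and the two ends of a reliable edge always agree. For a pattern $j$, let $G_j$ be the set of reliable free edges. The pattern is \emph{clean} if no adversarial end regards its edge as free.

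\paragraph{Procedure $\Forest(j)$.}
A set $I\supseteq W$ of \emph{initiators} starts with label $x(v)=0$. The other nodes all start with label $1$, or all start with label $\infty$. There are steps $i=h,h-1,\dots,0$. In step $i$, an edge is \emph{usable} at an end if it is free there or has level less than $i$. The step has two parts.
\begin{enumerate}
\item Each node with $0<x(v)<\infty$ replaces its label by $(L+1)(N\cdot x(v)+\mathrm{id}(v))$.
\item For $L$ rounds, nodes send their labels over usable edges. If $v$ receives $y$ over a usable edge $e$ and $y+1<x(v)$, it \emph{updates}: it sets $x(v)=y+1$ and makes $e$ its parent edge.
\end{enumerate}
At the end, a node whose parent edge is not free \emph{charges} its end of that edge.

Received values must be nonnegative integers. A value is ignored if it exceeds the a priori bound for its round, which starts at $1$, is rescaled as in part 1 with $\mathrm{id}=N$, and grows by one per round. Labels thus have $\poly$ bits. Both parts preserve the following invariant:
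\begin{equation}\label{eq:inv}
\text{if the parent edge $(u,v)$ of $v$ is reliable, then } x(u)<x(v).
\end{equation}

\paragraph{Epochs.}
An \emph{epoch} runs $\Forest(j)$ for every pattern $j$ in a given list, with the levels frozen. Afterwards, each end adds two nonnegative amounts to its load. One is the fraction of patterns in which it was charged, and the other is the corresponding fraction reported by the other end. The two ends of a reliable edge therefore keep equal loads. By \eqref{eq:inv}, this load grows by at most $1$ per epoch. An end of level $h$ is never charged.

Let $X_i$ be the set of edges of $H'$ with level at least $i$. Let $B_{i,j}\subseteq H'$ consist of the edges that are free in pattern $j$ or have level less than $i$.

\begin{lemma}\label{lem:count}
Suppose that $H'$ has a $(W,p')$-forest. For all $Y\subseteq X_i$ and $B\subseteq B_{i,j}$, the number of edges of $Y$ charged in $\Forest(j)$ is at most
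\[c(B)-c(B\cup Y)+\big\lfloor(p'+|X_i|)/\kappa\big\rfloor .\]
\end{lemma}
\begin{proof}
Distances and components refer to $B_{i,j}$, and labels refer to the moment after part 1 of step $i$. Call a node \emph{stationary} if its label is finite and positive and it does not update in step $i$. The finite positive labels are distinct multiples of $L+1$. So a node with a smaller label within distance $L$ would force an update. Hence
\begin{equation}\label{eq:far}
\text{stationary nodes are at distance more than $L$ from each other and from $I$.}
\end{equation}
An edge of $Y$ that is not free is unusable from step $i$ on. A node that charges it thus chose it before step $i$, and is stationary.

Call a stationary node \emph{extra} if it does not have the smallest label in its component. An extra node $v$ starts a shortest path of length more than $L$. The graph $H'\setminus X_i\subseteq B_{i,j}$ has a $(W,p'+|X_i|)$-forest. The nodes at positions $0,w,\dots,(\kappa-1)w$ of the path lie in $\kappa$ distinct trees of this forest, all within distance $L/2$ of $v$. By \eqref{eq:far}, these trees miss $W$, and different extra nodes get different trees. So there are at most $(p'+|X_i|)/\kappa$ extra nodes.

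Now consider the edges of $Y$ charged by the remaining nodes. Each component has at most one such node, and a component that meets $W$ has none. By \eqref{eq:inv}, the charged edge leads to a component with a smaller minimum label. These edges therefore form a forest after $B_{i,j}$ is contracted and $W$ is identified to one node. They still form a forest if only $B$ is contracted in place of $B_{i,j}$. So their number is at most $c(B)-c(B\cup Y)$.
\end{proof}

We bound the last term of Lemma~\ref{lem:count} by the following inequality, for $a,y\ge0$:
\begin{equation}\label{eq:floor}
\lfloor(a+y)/\kappa\rfloor\le 2y/\kappa\qquad\text{whenever }\kappa\ge2a .
\end{equation}
Indeed, the left side is zero if $y<a$.

\begin{lemma}\label{lem:decay}
Consider $\tau$ epochs and a set $\mathcal Y$ of reliable edges with initial load $0$. Suppose that in every epoch and for every $i$, the set $Y$ of edges of $\mathcal Y$ with level at least $i$ gains total load at most $|Y|/(2\tau)+b$. Then fewer than $1+2\tau b$ edges of $\mathcal Y$ reach level $h$.
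\end{lemma}
\begin{proof}
Let $n_i$ be the final number of edges of $\mathcal Y$ with level at least $i$. An edge first enters the levels $\ge i$ with load less than $i+1$. To reach level $i+2$, it must gain more than $1$ in later epochs. Thus $n_{i+2}\le n_i/2+\tau b$, and $n_h\le2^{-h/2}N+2\tau b<1+2\tau b$.
\end{proof}

\subsection{A Covering Family with Long Paths}

Here $V'=V$ and $W=U$. We construct a family of patterns with the following properties.

\begin{lemma}\label{lem:family}
In $d\cdot\poly$ rounds the nodes can compute a family $\mathcal G$ of $\poly$ patterns such that, for a fixed number $c_1=\poly$:
\begin{itemize}
\item[(P1)] at least a $q_0$ fraction of the patterns are clean;
\item[(P2)] for every $Y\subseteq H$, we have $\avg_{j\in\mathcal G}\,c\big((H\setminus Y)\cup G_j\big)\le\eta|Y|+c_1$.
\end{itemize}
\end{lemma}

\paragraph{Blocks, descriptions and seeds.}
Given $Z\subseteq H$, a \emph{block} is a component of $(V,Z)$, and the edges of $E\setminus Z$ are \emph{open}. A set of $m\ge2$ blocks is \emph{dense} if at least $(t+\frac13)(m-1)$ open edges join distinct blocks of the set. A union $C$ of blocks is \emph{small} if it misses $U$, differs from $V$, and contains at most $k$ ends of open edges. It is \emph{sparse} if it is small and contains no dense set.

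A \emph{description} is a sequence of $3t+1$ sets of edge identifiers. It uses at most $k$ identifiers in total, each in at most three of the sets.

The theorem of Tutte and Nash-Williams \cite{Tutte61,NW61} states that a multigraph has $r$ edge-disjoint spanning trees if every partition of its nodes into $m'$ parts has at least $r(m'-1)$ crossing edges. Take an inclusion-minimal dense set. A proper subset with $m''\ge1$ blocks spans at most $(t+\frac13)(m''-1)$ edges. So every partition of the set into $m'$ parts has at least $(t+\frac13)(m'-1)$ crossing edges. After tripling each edge, we obtain $3t+1$ spanning trees on these blocks that use each edge at most three times. If the blocks contain at most $k$ open ends, the trees form a description.

A \emph{seed} $a$ consists of a set $S_a$ of identifiers and a function $g_a$ that selects one of the $3t+1$ sets of each description.

\begin{lemma}\label{lem:seeds}
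There is a list of $\rho=\poly$ seeds, depending only on $N$ and $t$, with the following properties.
\begin{itemize}
\item[(S1)] Take at most $t$ identifiers, and assign at most two descriptions to each. For at least $q_0\rho$ seeds $a$, none of these identifiers lies in $S_a$ or in the set that $g_a$ selects from a description assigned to it.
\item[(S2)] Take any $(2t+1)$ edge-connected graph, a node set $U$ and an edge set $Z$, and suppose that $m$ blocks miss $U$. On average over the seeds, $Z\cup S_a$ has at most $\delta m/2$ sparse components.
\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{app}. All nodes use the lexicographically first such list.

\paragraph{Procedure $\Plan$.}
Given the current levels, this procedure grows a set $Z$, which is initially empty. Each end records whether its edge is in $Z$. In the analysis, $Z$ denotes only the reliable edges among these. For each \emph{threshold} $i=0,\dots,h$, all edges of level less than $i$ join $Z$. Then there are $\sigma$ \emph{sweeps}, and each sweep performs the following step for every seed $a$ in turn.
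\begin{enumerate}
\item For $(k+p+1)w$ rounds, the minimum node identifier is flooded over $Z$. The value that $v$ obtains is its \emph{name}.
\item Each node $v$ creates an item $(e,v,\mathrm{name}(v))$ for each of its open edges $e$. The items are flooded over $Z\cup S_a$ for $(k+p+1)w$ rounds. A node \emph{overflows} if it is in $U$, knows more than $k$ items, or hears that a neighbor in this flood overflowed. From then on it sends only this fact.
\item A node that did not overflow forms a multigraph on the names, with one edge for each identifier that appears in exactly two items. If there is a dense set, it computes a description for a minimal one by a fixed rule. For each of its open edges in this description, it compares descriptions with the other endpoint. If they are equal, it \emph{registers} the edge with this description and adds it to $Z$.
\end{enumerate}
Each end is registered at most once. The procedure defines one pattern for each seed $a$. In this pattern, an end regards its edge as free if the edge is in $S_a$ or in the set that $g_a$ selects from its registered description. By (S1), a $q_0$ fraction of these patterns are clean, whatever the adversary does.

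\begin{claim}\label{clm:gather}
Consider a step of $\Plan$ and a component $C$ of $Z\cup(S_a\cap H)$. If $C$ meets $U$ or contains more than $k$ ends of reliable open edges, then all its nodes overflow. Otherwise, if $C$ contains no adversarial end, all its nodes learn the true multigraph on the blocks of $C$.
\end{claim}
\begin{proof}
Restrict the promised forest to $Z$. Apart from at most $p$ trees, each resulting tree meets $U$ or contains an end of a reliable open edge.

In the first case, fix $v\in C$. If all of $C$ is within distance $(k+p+1)w$ of $v$, then $v$ overflows. If not, a shortest path from $v$ meets $k+p+1$ distinct trees, all within that distance. These trees contain a node of $U$ or $k+1$ open ends, so $v$ overflows again.

In the second case, $C$ consists of at most $k+p$ trees. So $C$ and its blocks have diameter less than $(k+p)w$, and both floods are complete and undisturbed.
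\end{proof}

A registration in a component without adversarial ends is \emph{genuine}. It merges at least two blocks that miss $U$, and it registers at most $k$ edges. All other reliable registered edges are \emph{junk}. By Claim~\ref{clm:gather}, a step creates at most $2tk$ junk edges. One call to $\Plan$ thus creates at most $J=2tk(h+1)\sigma\rho$ of them. Let $c_0=3J+5t+2$.

\begin{claim}\label{clm:plan}
The patterns defined by $\Plan$ satisfy $\avg_a c(B_{i,a})\le\delta|X_i|+c_0$ for every $i$.
\end{claim}
\begin{proof}
Let $m=|X_i|+p$. During the sweeps of threshold $i$ we have $Z\supseteq H\setminus X_i$. So at most $m$ blocks miss $U$, and at most $m$ edges are open. Some sweep therefore has at most $m/\sigma$ genuine registrations, and it registers at most $km/\sigma+J$ reliable edges. Let $Z^0$ be the set $Z$ at the start of this sweep. The components of $Z^0\cup S_a$ in $G$ that miss $U$ are of four kinds.
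\begin{itemize}
\item At most $2m/k=\delta m/4$ of them contain more than $k$ open ends.
\item At most $2t+1$ of them contain an adversarial end or equal $V$.
\item On average over $a$, at most $\delta m/2$ of them are sparse, by (S2).
\item Every other component $C$ is small, has no adversarial end, and contains a dense set. Either an edge touching $C$ is registered in this sweep before step $a$, or $C$ is unchanged and step $a$ registers an edge in it. So there are at most $2(km/\sigma+J)=\delta m/4+2J$ such components.
\end{itemize}
Deleting $F$ adds at most $t$ components, so $\avg_a c(Z^0\cup(S_a\cap H))\le\delta m+2J+3t+1$.

The endpoints of every edge of $Z^0$ are connected by $B_{i,a}$ together with the junk edges. This follows by induction on the time at which the edge joined $Z$. It is immediate for edges of level less than $i$ and for junk. For a genuine registration, the tree selected by $g_a$ is free and connects the blocks involved, and these blocks are connected by earlier edges. Also $S_a\cap H\subseteq B_{i,a}$. Deleting the junk adds at most $J$ components, and the claim follows.
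\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:family}]
Start with all loads zero and run $\tau_0$ epochs, with $I=U$ and with initial label $1$ outside $U$. Each epoch begins with a fresh call to $\Plan$ and uses its $\rho$ patterns. The family $\mathcal G$ consists of all $\tau_0\rho$ patterns, so (P1) holds.

Apply Lemma~\ref{lem:count} with $Y=X_i$ and $B=B_{i,a}$. By Claim~\ref{clm:plan} and \eqref{eq:floor}, the set $X_i$ gains load at most $(\delta+2/\kappa)|X_i|+c_0\le|X_i|/(2\tau_0)+c_0$ in an epoch. By Lemma~\ref{lem:decay}, we have $|X_h|<1+2\tau_0c_0$ throughout.

Let $T_j$ be the set of reliable edges charged for pattern $j$. By \eqref{eq:inv}, following parent edges leads from any node to one of three places: a node of $U$, one of at most $2t$ nodes with an adversarial parent edge, or a node outside $U$ that never updated. Nodes of the last kind are stationary in step $h$. By \eqref{eq:far}, they lie in distinct trees missing $U$ of a $(U,p+|X_h|)$-forest of $H\setminus X_h$. Hence
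\[c(G_j\cup T_j)\le c_1:=2t+p+1+2\tau_0c_0 .\]
For any $Y\subseteq H$, it follows that $c((H\setminus Y)\cup G_j)\le c_1+|T_j\cap Y|$. Every reliable edge ends with load less than $h+1$. So $\avg_j|T_j\cap Y|\le(h+1)|Y|/\tau_0=\eta|Y|$, which is (P2).
\end{proof}

\subsection{Unforgeable Signals}

The family $\mathcal G$ is now fixed, and we return to general $V'$ and $W$. Each end has a \emph{suspect} flag. The flags are initially off and persist through a sequence of calls to the next procedure.

\paragraph{Procedure $\Signal(I)$.}
Suspect ends start with load $h$, and all others with load $0$. Run $\tau_1$ epochs, each with all patterns of $\mathcal G$, with initiators $I$ and initial label $\infty$ outside $I$. A node \emph{accepts} if its label is finite at the end of every execution of $\Forest$. Ends that reach level $h$ become suspect.

A \emph{class} is a component of $H'$ after the suspect edges are removed. Over time, classes can only split.

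\begin{lemma}\label{lem:signal}
Suppose that $H'$ has a $(W,p')$-forest and that every $Y\subseteq H'$ satisfies
\[\varphi(Y):=\avg_{j\in\mathcal G}\,c\big((H'\setminus Y)\cup(G_j\cap H')\big)\le\eta|Y|+c' ,\]
where $\kappa\ge2(p'+c'/\eta)$. Then there is a set $Y^*\subseteq H'$ of at most $c'/\eta$ edges, depending only on $H'$, $W$ and $\mathcal G$, such that the following hold after each call, in any sequence of calls with $I\supseteq W$.
\begin{itemize}
\item[(a)] If $I=\emptyset$, then no node accepts.
\item[(b)] Every reliable suspect edge is in $Y^*$.
\item[(c)] Every node whose class meets $I$ accepts.
\end{itemize}
\end{lemma}

The set $Y^*$ does not depend on the number of calls. This lets us make many more calls than there are suspect edges.

\begin{proof}
(a) Suppose that $I=\emptyset$ and some node accepts. In each execution of $\Forest$, consider a node with the smallest finite label. It has a parent edge, which is adversarial by \eqref{eq:inv}. If the pattern is clean, this end is charged. By (P1), the adversarial ends gain total load at least $\tau_1q_0\ge2t(h+1)$ from their own charges. But each of them gains less than $h+1$ in this way, since an end of level $h$ is never charged. This is a contradiction.

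(b) Let $Y^*$ maximize $\varphi(Y)-2\eta|Y|$. Comparing with $Y=\emptyset$ gives $2\eta|Y^*|\le\varphi(Y^*)\le\eta|Y^*|+c'$, so $|Y^*|\le c'/\eta$. By maximality, every $Y$ disjoint from $Y^*$ satisfies
\[\varphi(Y^*\cup Y)-\varphi(Y^*)\le2\eta|Y| .\]

We use induction on the calls, so all edges of $\mathcal Y=H'\setminus Y^*$ start the current call with load $0$. Fix an epoch and a level $i$, and let $Y=X_i\setminus Y^*$. For each pattern $j$, apply Lemma~\ref{lem:count} with
\[B=\big(H'\setminus(Y^*\cup Y)\big)\cup(G_j\cap H')\subseteq B_{i,j}.\]
Averaging over $j$, and using $|X_i|\le|Y^*|+|Y|$ and \eqref{eq:floor}, the load gained by $Y$ is at most
\[\varphi(Y^*\cup Y)-\varphi(Y^*)+2|Y|/\kappa\le(2\eta+2/\kappa)|Y|\le|Y|/(2\tau_1).\]
By Lemma~\ref{lem:decay} with $b=0$, no edge of $\mathcal Y$ reaches level $h$.

(c) An edge that is not suspect at the end of the call was usable in step $h$ of every execution. By (b) and Observation~\ref{obs:forest}, a node whose class meets $I$ is joined to $I$ by a path of such edges of length less than $(p'+|Y^*|+1)w\le L$. It therefore always gets a finite label.
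\end{proof}

To send longer statements we use the superimposed codes of Kautz and Singleton \cite{KS64}.

\begin{fact}\label{fact:code}
For all $b$ and $K$, one can assign to each $b$-bit string $x$ a subset $\code(x)$ of a universe of size $O(K^2b^2)$, so that no code is contained in the union of the codes of at most $K$ other strings.
\end{fact}

Indeed, read $x$ as a polynomial of degree less than $b$ over a prime field of size between $Kb$ and $2Kb$, and let $\code(x)$ be its graph.

Suppose that $W=\emptyset$ and that at most $K$ nodes each hold a statement that includes their identifier. To \emph{publish} these statements, we call $\Signal$ once for each point of the universe. The initiators are the nodes whose code contains the point. A node \emph{receives} a string if it accepts all points of its code. By Lemma~\ref{lem:signal} and Fact~\ref{fact:code}, only published statements are received, and every node receives all statements published in its class. Whether it receives those of other classes may depend on the adversary.

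\subsection{Crossing the Suspect Edges}\label{sec:decide}

Set
\[K_1=c_1/\eta,\qquad K=2\big(K_1+t+(c_1+K_1)/\eta\big),\qquad \kappa=8\tau_0+2(p+K).\]
We first solve the problem for a set with a thin boundary.

\begin{lemma}\label{lem:decide}
There is a procedure $\Decide(A)$ with $d\cdot\poly$ rounds and the following property. Suppose that $A\supseteq U$ and that at most $K_1$ reliable edges leave $A$. Then all nodes output $1$ if $A\neq\emptyset$, and $0$ otherwise.
\end{lemma}

The nodes of $A$ announce themselves to their neighbors, output $1$, and take no further part. An edge on which such an announcement arrives is \emph{terminal} at the receiving end, and is never used there again. The other nodes use $\Signal$ with $V'=V\setminus A$, $W=\emptyset$ and fresh suspect flags. Deleting the reliable edges that leave $A$ adds at most $K_1$ trees or components that miss $U$. So Lemma~\ref{lem:signal} applies with $p'=p+K_1$ and $c'=c_1+K_1$.

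The procedure makes $2(K^2+K)+1$ \emph{attempts}, and each node outputs the majority of its verdicts. An end is \emph{special} in an attempt if it is terminal or suspect when the attempt begins. An \emph{agent} is a node with a special end. By Lemma~\ref{lem:signal}(b), at most $K$ ends are ever special, so at most $K$ nodes are ever agents. Let
\[\Delta=(2t+2)K,\qquad M=4K^2\Delta^2 .\]
An attempt has three phases.

\paragraph{Phase 1: Linking.}
The agents publish their identifiers. The \emph{contacts} of an agent are the other agents whose identifiers it receives, except those on its \emph{blacklist}, which is empty before the first attempt. The agents then publish their contacts. Two agents are \emph{linked} if each is a contact of the other. Whenever an agent later fails to receive a contact's publication in this attempt, it blacklists that contact for all later attempts.

\paragraph{Phase 2: Balancing.}
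The \emph{report} of an agent consists of its identifier, its contacts, and the edges of its special ends. Reports are encoded by Fact~\ref{fact:code}. For every point $z$ of the universe, each agent keeps an integer \emph{height}. An agent whose code contains $z$ is a \emph{source} for $z$ and keeps height $M$. All other heights start at $0$.

There are $4K^2M$ steps. In each step, the agents publish their heights and also send them over their suspect edges. For every $z$, each non-source then adds to its height the sum of the terms
\[\mathrm{sign}(\text{other height}-\text{own height}).\]
There are $2t+1$ such terms for each link, one for each suspect edge, and one for each terminal edge. Across a terminal edge the other height is taken to be $0$. A missing value contributes nothing. At the end, an agent \emph{believes} a report if its heights exceed $M/2$ at all points of the report's code.

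\paragraph{Phase 3: Acceptance.}
An agent is \emph{satisfied} if there is a set $\Sigma$ of reports that it believes, including its own, with two properties:
\begin{itemize}
\item[(i)] every contact named in a report of $\Sigma$ has a report in $\Sigma$;
\item[(ii)] at most $t$ edges are listed in exactly one report of $\Sigma$.
\end{itemize}
The unsatisfied agents initiate one more call to $\Signal$. A node's verdict is $1$ if it accepts this call, and $0$ otherwise.

\paragraph{Correctness.}
An attempt is \emph{stable} if no end becomes suspect and no blacklist grows during it. At most $K^2+K$ attempts are unstable. So it suffices to show that all verdicts in a stable attempt are correct. Fix such an attempt.

Agents of the same class have always received each other's publications, because classes only split. Hence they are linked. By stability, every link delivers the true heights in both directions in every step.

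Let $\Gamma$ be the multigraph on the agents that has $2t+1$ parallel edges for each link, together with the reliable suspect edges. If $A\neq\emptyset$, add a node of height $0$ that represents $A$, attached by the reliable terminal edges. For a given point $z$, call this node and the sources \emph{fixed}.

\begin{claim}\label{clm:heights}
If $A=\emptyset$ and $z$ has a source, then all final heights for $z$ exceed $M/2$. If $A\ne\emptyset$ and $z$ has no source, then they are all below $M/2$.
\end{claim}
\begin{proof}
In both cases there is a fixed node, and all fixed nodes have the same height. Let $y_v$ be the height of $v$ minus this common height. We must show that $|y_v|<M/2$ at the end.

We first show that every nonempty set $Q$ of non-fixed agents satisfies
\begin{equation}\label{eq:cut}
\#\{\text{edges of $\Gamma$ leaving }Q\}\ \ge\ 1+\#\{\text{adversarial ends in }Q\}.
\end{equation}
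If $Q$ separates two agents of one class, their link alone gives $2t+1$ edges. Otherwise, let $C$ be the union of the classes that meet $Q$. Then $C\neq V$, since $C$ misses $A$ or a source. Suppose that $a$ edges of $F$ leave $C$. Then at least $2t+1-a$ reliable edges leave $C$. Each of them is suspect or terminal, and so is an edge of $\Gamma$ leaving $Q$. On the other hand, $C$ contains at most $a+2(t-a)=2t-a$ adversarial ends. This proves \eqref{eq:cut}.

Let $\Phi=\sum_vy_v^2$, and let $\xi_v$ be the change of $y_v$ in one step, so $|\xi_v|\le\Delta$. An edge $(u,v)$ of $\Gamma$ contributes $-|y_u-y_v|$ to $\sum_vy_v\xi_v$. An adversarial end at $v$ contributes at most $|y_v|$. Integrate \eqref{eq:cut} over the sets $\{v:y_v>\theta\}$ and $\{v:y_v<-\theta\}$ for $\theta>0$. This gives $\sum_vy_v\xi_v\le-\max_v|y_v|$. One step therefore increases $\Phi$ by at most
\[K\Delta^2-2\max_v|y_v|=\frac M{4K}-2\max_v|y_v| .\]
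While $\Phi\ge M^2/16$, we have $\max_v|y_v|\ge M/(4K)$, so $\Phi$ drops by at least $M/(4K)$ per step. Initially $\Phi\le KM^2$, so $\Phi$ falls below $M^2/16$ within $4K^2M$ steps. From then on it stays below $M^2/16+M/(4K)<M^2/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decide}]
Suppose that $A=\emptyset$. By Claim~\ref{clm:heights}, every agent believes all true reports. The set of true reports satisfies (i), since contacts are true agents. It satisfies (ii), since no reliable edge is terminal and each reliable suspect edge is listed by both endpoints. So all agents are satisfied, and all verdicts are $0$ by Lemma~\ref{lem:signal}(a).

Suppose that $A\ne\emptyset$. The code of a false report contains a point without a source. So by Claim~\ref{clm:heights}, only true reports are believed. Let $\Sigma$ be a nonempty set of true reports that satisfies (i), and let $C$ be the union of the classes of their authors. By (i), every agent in $C$ is an author. Since $C$ misses $A$, at least $t+1$ reliable edges leave $C$. Each of them is listed in exactly one report of $\Sigma$, so (ii) fails. Hence no agent is satisfied. Every class has a reliable edge leaving it, and therefore contains an agent. By Lemma~\ref{lem:signal}(c), all verdicts are $1$.
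\end{proof}

\paragraph{The OR algorithm (Proof of Theorem~\ref{thm:or}).}
Compute $\mathcal G$ by Lemma~\ref{lem:family}, and let $A_0=U$. For $r=1,\dots,2(K_1+p)+1$, do the following.
\begin{enumerate}
\item Call $\Signal(A_{r-1})$ with $V'=V$, $W=U$ and fresh suspect flags. Let $A_r\supseteq A_{r-1}$ be the set of nodes that accept.
\item Call $\Decide(A_r)$. Statements that exceed their allotted length are truncated.
\end{enumerate}
Each node outputs the majority of its outputs from $\Decide$.

Lemma~\ref{lem:signal} applies to the calls in item 1 with $p'=p$ and $c'=c_1$. It gives a single set $Y^*$ of at most $K_1$ edges for all of them. If $U=\emptyset$, then every $A_r$ is empty, and all outputs are $0$.

Suppose that $U\ne\emptyset$. Then $A_r$ contains every component of $H\setminus Y^*$ that meets $A_{r-1}$. At most $K_1+p$ of these components miss $U$, and each is partly inside $A_r$ for at most one value of $r$. So for a majority of the values $r$, the set $A_r$ is a union of components. For these values, all reliable edges leaving $A_r$ are in $Y^*$, and $\Decide(A_r)$ outputs $1$ everywhere by Lemma~\ref{lem:decide}.

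\paragraph{Round complexity.}
All parameters and message lengths are $\poly$. The algorithm consists of $\poly$ floods and exchanges, each of at most $d\cdot\poly$ rounds. This proves Theorem~\ref{thm:or}, and with it Theorem~\ref{thm:main}. \qed

\section{A Lower Bound}\label{sec:lb}

For completeness, we record the simple bound that underlies the remark in \cite{HP21} that $\widetilde O(tD)$ rounds are nearly optimal with unbounded messages.

\begin{observation}\label{obs:lb}
For all $t\ge1$ and $r\ge2$, there is a $(2t+1)$ edge-connected graph of diameter at most $2r$ on which broadcast takes at least $tr$ rounds, even with unbounded messages and known topology.
\end{observation}
\begin{proof}
Take cliques $Q_0,\dots,Q_{tr}$ of size $2t+2$, join consecutive cliques completely, and let $s\in Q_0$. Let $F$ consist of one edge from $s$ to each of $Q_r,Q_{2r},\dots,Q_{tr}$. Every node is within distance $r$ of $s$. If the adversary stays silent, the view of $Q_{tr}$ does not depend on $m_0$ before round $tr$.
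\end{proof}

\appendix
\section{Missing Proof of Section~\ref{sec:t}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:seeds}]
Choose $\rho$ independent random seeds. The set $S_a$ contains each identifier independently with probability $1-q^{1/t}$. The function $g_a$ makes an independent uniform choice for each description. We show that, for a large enough $\rho=\poly$, each of (S1) and (S2) fails with probability less than $1/2$.

\paragraph{Property (S1).}
Fix the identifiers and their descriptions. Let $z_\pi$ be the number of these identifiers to which the description $\pi$ is assigned. Then $z_\pi\le t$ and $\sum_\pi z_\pi\le2t$. Concavity of the logarithm gives $1-\frac{3z}{3t+1}\ge(3t+1)^{-z/t}$ for $0\le z\le t$. So one seed succeeds with probability at least
\[q\prod_\pi\Big(1-\frac{3z_\pi}{3t+1}\Big)\ge\frac q{(3t+1)^2}=2q_0 .\]
By the Chernoff bound, fewer than $q_0\rho$ seeds succeed with probability at most $e^{-q_0\rho/4}$. There are only $e^{\poly}$ choices of identifiers and descriptions, so a union bound applies.

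\paragraph{Property (S2): the expectation.}
Fix the graph, $U$ and $Z$. Let $m_1\le m$ be the number of small blocks. We may assume that $m_1\ge1$. Give each open edge an independent exponential clock of rate $1$, and add the edge to the graph $(V,Z)$ when its clock rings. At time $\ln(1/q)/t$, the resulting graph is distributed as $Z\cup S_a$.

For a sparse component $C$ with $r$ blocks, define
\[\psi(C)=\max\Big\{\frac1r,\frac1{18t}\Big\},\qquad\beta(C)=\max\Big\{\frac1{4r},\frac1{36t}\Big\}.\]
For other components let $\psi=\beta=0$. If $C\cup C'$ is sparse, then so are $C$ and $C'$. Since $\frac1{r+r'}\le\frac1{4r}+\frac1{4r'}$, we always have $\psi(C\cup C')\le\beta(C)+\beta(C')$. Merging $C$ and $C'$ therefore lowers $\Psi=\sum_C\psi(C)$ by at least $(\psi-\beta)(C)+(\psi-\beta)(C')$. So $\Psi$ decreases at expected rate at least $\sum_C\partial(C)\,(\psi-\beta)(C)$, where $\partial(C)$ is the number of edges leaving $C$.

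Let $C$ be sparse with $r$ blocks. Edge connectivity gives $\partial(C)\ge2t+1$. Applying it to each block, and using that $C$ is not dense, also gives
\[\partial(C)\ge(2t+1)r-2(t+\tfrac13)(r-1)\ge r/3 .\]
If $r\le9t$, then $\psi-\beta=\frac34\psi$ and $\partial(C)\ge2t$. If $r>9t$, then $\psi-\beta\ge\frac12\psi$ and $\partial(C)\ge3t$. In both cases, $\partial(C)(\psi-\beta)(C)\ge\frac{3t}2\psi(C)$.

Initially $\Psi=m_1$, so the final expectation of $\Psi$ is at most $q^{3/2}m_1$. Every sparse component has $\psi\ge1/(18t)$. By \eqref{eq:q}, the expected number of sparse components is at most $\delta m_1/4$.

\paragraph{Property (S2): concentration.}
The number of sparse components depends only on the at most $km_1$ open edges that touch small blocks. Changing one edge changes this number by at most $2$.

McDiarmid's inequality \cite{McD89} states that a function of $\nu$ independent variables, each of which affects it by at most $2$, exceeds its mean by $\lambda$ with probability at most $e^{-\lambda^2/(2\nu)}$. Apply it to the sum over all seeds, with $\nu=km_1\rho$ and $\lambda=\delta m_1\rho/4$. The average exceeds $\delta m_1/2$ with probability at most $e^{-\delta^2m_1\rho/(32k)}$.

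As a function of $S_a$, the number of sparse components is determined by the lists of open edges at the small blocks, with one entry per end. In particular, a union of small blocks equals $V$ exactly when no open edge leaves it. For a given $m_1$, there are at most $(N+1)^{km_1}$ such collections of lists. If $\rho\ge100k^2\delta^{-2}\ln(N+1)$, the total failure probability over all $m_1\ge1$ is at most $\sum_{m_1\ge1}(N+1)^{-2km_1}<1/2$.
\end{proof}

\end{document}
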